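# A short proof of the structure theorem for derived categories of hypersurface fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ballard, Deliu, Favero, Isik and Katzarkov which describes the derived category of a degree $d$ hypersurface fibration by a sheaf of minimal $A_\infty$-algebras. A change of generators, defined by the Hessian, turns the relevant dg-algebra into an ordinary Koszul complex, and the product $\mu^d$ then comes from a one-term recursion. We also prove the relative Orlov theorem and the generation statement directly, and obtain the equivalence with $A_\infty$-modules unconditionally.

## 1. Introduction

The aim of this paper is to simplify the proof of the main theorem of [BDFIK], which unites two earlier results. Orlov [Orl09] compared the derived category of a projective hypersurface with the graded matrix factorizations of its equation. Kuznetsov [Kuz08] described the nontrivial part of the derived category of a quadric fibration by a sheaf of even Clifford algebras on the base.

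Let $q:X\to S$ be cut out of $\mathbb P(\mathcal E)$ by $w\in\Gamma(S,\operatorname{Sym}^d\mathcal E\otimes\mathcal L)$, where $S$ is smooth and $\mathcal E$ has rank $n$. The theorem has three parts.

1. For $d\le n$ there is a semi-orthogonal decomposition
$$\mathrm D^b(X)=\langle q^*\mathrm D^b(S),\dots,q^*\mathrm D^b(S)(n-d-1),\ \mathrm D(Q_-,w)\rangle,$$
whose last term is the category of graded factorizations of $w$. There are versions for $d>n$ and for complete intersections.
2. If $X$ is smooth, $\mathrm D(Q_-,w)$ is the category of perfect modules over a sheaf of dg-algebras $\mathcal B$ on $S$.
3. The sheaf $\mathcal B$ has a minimal model $\mathcal A=\bigoplus_{j\in\mathbb Z}\mathcal L^j\otimes\Lambda\mathcal E^*$. For $d=2$ it is a Clifford algebra. For $d>2$ it is an exterior algebra whose first higher product is $\mu^d$, given on $\mathcal E^*$ by the polarization of $w$.

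These are Proposition 3.3, Proposition 4.8 and Theorem 5.1 of [BDFIK], in the numbering of the arXiv version. We prove them in the same generality as Theorems 3.3, 4.2 and 5.1. Beyond textbook material, we quote only the Čech formula for morphisms of factorizations and the general homotopy transfer recursion.

The principal simplification is in part 3. The proof in [BDFIK], modelled on [Sei11, Efi12], constructs a contraction for $w=0$, perturbs the differential, and analyses ribbon trees with two kinds of vertices. We use instead the cycles
$$e_v=\iota_v-\tfrac1{d(d-1)}\,\mathrm d(\partial_vw).$$
In the basis they generate, the differential of $\mathcal B$ does not involve $w$, and Cartan's formula is already the required contraction. The image of the homotopy lies in a right ideal, modulo which the transfer recursion has a single term. No perturbation of the differential and no trees are needed.

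Correcting the $\iota_v$ to cycles is an idea of Dyckerhoff [Dyc11, §5], who works in coordinates over a point. The Hessian makes the correction canonical, so that it glues. Filtering by form degree also underlies the tree analysis in [BDFIK]. Other computations over a point are [She15, Proposition 7.1] and [Smi19, Theorem 2].

Part 1 is deduced in [BDFIK] from the wall-crossing theorem of [BFK12] and the Isik–Shipman equivalence [Isi13, Shi12]. We keep the underlying strategy of windows [HHP08, Seg11, BFK12, HL12], but prove what is needed from one short exact sequence and one truncation lemma. For other treatments see [BS15, Hir17]. The same exact sequence gives the generator in part 2, without singularity categories.

Finally, the usual bar construction proves the case of [BDFIK, Conjecture 5.1.2] that is used there. The application to homological projective duality therefore holds without that assumption.

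## 2. Background

We work over an algebraically closed field of characteristic zero. Let $S$ be a smooth connected variety and $\mathcal E$ a vector bundle of rank $n\geq1$ on $S$. For $1\le i\le c$, fix line bundles $\mathcal L_i$ and sections $s_i\in\Gamma(S,\operatorname{Sym}^{d_i}\mathcal E\otimes\mathcal L_i)$ with $d_i\ge1$. Put
$$\mathcal U=\bigoplus\mathcal L_i,\qquad d=\sum d_i,\qquad R=\operatorname{Sym}(\mathcal E\oplus\mathcal U),\qquad Q=\operatorname{Spec}_SR .$$
We bigrade $R$ by *degree* and *weight*, with $\mathcal E$ in bidegree $(0,1)$ and $\mathcal L_i$ in bidegree $(2,-d_i)$. Then $w=\sum s_i$ has bidegree $(2,0)$. Let $Q_+$ and $Q_-$ be the complements of the zero loci of the ideals $(\mathcal E)$ and $(\mathcal U)$. Sheaves on $Q$ and $Q_\pm$ are equivariant for the torus defined by the bigrading, and $M_j$ denotes the weight $j$ part of $M$.

**Definition 2.1.** Let $Q'$ be $Q$, $Q_+$ or $Q_-$. A *factorization* on $Q'$ is a coherent sheaf with an endomorphism $\delta$ of bidegree $(1,0)$ such that $\delta^2=w$. The category $\mathrm D(Q',w)$ is the quotient of the homotopy category of factorizations by the thick subcategory generated by totalizations of short exact sequences.

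Separating even and odd degrees identifies this with the category $\mathrm D(\operatorname{coh}[Q'/\mathbb G_m^2],w)$ of [BDFIK]. If $F$ is locally free, then
$$\operatorname{Hom}(F,G[i])=\mathbb H^i(Q',\mathcal Hom(F,G))_0, \tag{2.1}$$
where the right side is computed by the total Čech complex of a finite invariant affine cover. See [Shi12, §2.2], and [EP15, §1], [BFK11, §3] for the comparison of coherent and quasi-coherent factorizations.

We use Yoneda's lemma in the following form. Let $\Phi$ be a functor and $M$ an object. An isomorphism $\operatorname{Hom}(M,N)\cong\operatorname{Hom}(\Phi M,\Phi N)$ which is natural in $N$ and preserves the identity of $M$ is the map induced by $\Phi$.

A factorization $F$ on $Q$ has *type* $I$, for an interval $I\subset\mathbb Z$, if all weights of $\operatorname{Tor}^R_*(F,\mathcal O_S)$ lie in $I$. For locally free $F$ this means that $F$ is generated in weights belonging to $I$.

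**Lemma 2.2.** *A factorization of type $I$ has a finite resolution by locally free factorizations of type $I$. Every factorization on $Q_\pm$ extends to $Q$.*

*Proof.* By Nakayama's lemma, $F$ is generated by finitely many bihomogeneous pieces with weights in $I$. Each is a quotient of a vector bundle on $S$. This gives a surjection $\phi:P\to F$ from a locally free $R$-module generated in those weights. The factorization $P\oplus P[-1]$, with $\delta(a,b)=(wb,a)$, maps onto $F$ by $(a,b)\mapsto\phi a+\delta\phi b$. The kernel has type $I$ by the Tor sequence. Since $Q$ is smooth, iterating leads to a locally free kernel.

For $F$ on $Q_\pm$, choose a coherent subsheaf $P$ of its direct image on $Q$ which restricts to $F$. Then $P+\delta P$ is an extension. ∎

The next lemma is canonical truncation, in the style of Deligne's décalage.

**Lemma 2.3.** *Let $F$ be a factorization with a finite filtration by submodules such that $\delta F_{\le i}\subset F_{\le i+1}$. Then $\delta$ makes $\operatorname{gr}F$ a complex, and $F$ is an iterated extension of contractible factorizations and factorizations with underlying modules $H^i(\operatorname{gr}F)$. In particular, $F\cong0$ if $\operatorname{gr}F$ is exact.*

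*Proof.* Since $\delta^2=w$ preserves the filtration, $\operatorname{gr}F$ is a complex and
$$B^i=F_{\le i-1}+\delta F_{\le i-1},\qquad Z^i=F_{\le i}\cap\delta^{-1}F_{\le i}$$
are subfactorizations. We have $Z^{i-1}\subset B^i\subset Z^i$ and $Z^i/B^i=H^i(\operatorname{gr}F)$. Moreover $B^i/Z^{i-1}=P\oplus\delta P$, where $P=F_{\le i-1}/Z^{i-1}$ and $\delta:P\to\delta P$ is bijective. The inverse of this bijection is a contracting homotopy. ∎

## 3. Orlov's theorem over a base

Let $Y=\mathbb P(\mathcal E)=\operatorname{Proj}\operatorname{Sym}\mathcal E$ and $\mathcal V=\bigoplus\mathcal O_Y(d_i)\otimes\mathcal L_i$. Assume that $s=(s_i)$ is a regular section of $\mathcal V$, and let $q:X\to S$ be its zero scheme. We do not assume that $X$ is smooth or that $q$ is flat. The functor $q^*$ is derived.

Factorizations on $Q_+$ are graded modules on $Y$ over $T=\operatorname{Sym}\mathcal V$, with $\mathcal V$ in degree $2$ and $\delta^2=s$. Thus there is an exact functor
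$$\kappa:\mathrm D^b(X)\to\mathrm D(Q_+,w),\qquad M\mapsto M\otimes_{\mathcal O_Y}T .$$
Consider the factorization $C=T\otimes\Lambda\mathcal V^*$, with $\mathcal V^*$ in degree $-1$ and $\delta=\iota_s+\tau\wedge$, where $\tau\in\mathcal V\otimes\mathcal V^*$ is the identity. The augmentations of the two Koszul differentials $\iota_s$ and $\tau\wedge$ give isomorphisms
$$\kappa(\mathcal O_X)\xleftarrow{\ \sim\ }C\xrightarrow{\ \sim\ }\det\mathcal V^*[c], \tag{3.1}$$
where $\mathcal V\subset T$ acts by zero on the right. Indeed, Lemma 2.3 applies to the two kernels, filtered by exterior degree in opposite directions.

**Proposition 3.1** (Isik, Shipman). *The functor $\kappa$ is an equivalence.*

*Proof.* We first show that the image generates. Let $F$ be locally free, and let $F_{\le i}$ be the submodule generated in degrees at most $i$. Then $\operatorname{gr}F=F|_Y\otimes T$, where $F|_Y=F/\mathcal VF$. By Lemma 2.3, $F$ is built from factorizations with underlying modules $H^i(F|_Y)\otimes T$. Such a module lives in degrees of one parity, so its differential vanishes. Hence $w$ kills it, which says that $H^i(F|_Y)$ is an $\mathcal O_X$-module. The factorization is therefore $\kappa(H^i(F|_Y)[-i])$.

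It remains to show, for coherent sheaves $M,N$ on $X$, that
$$\operatorname{Ext}^i_X(M,N)\to\operatorname{Hom}(\kappa M,\kappa N[i]) \tag{3.2}$$
is bijective.

Suppose that $M=P|_X$ for a vector bundle $P$ on $Y$. Then $\kappa M\cong P\otimes C$. For any bounded complex $N$ on $X$, the complex $\mathcal Hom(P\otimes C,\kappa N)$ is $P^*\otimes N$ tensored with the Koszul resolution $T\otimes\Lambda\mathcal V$ of $\mathcal O_Y$. So (3.2) is bijective by (2.1) and Yoneda's lemma.

Next let $M$ be arbitrary, and let $F$ be the totalization of a finite locally free resolution of $\kappa M$. Since $\operatorname{Tor}^T_{>0}(M\otimes T,\mathcal O_Y)=0$, the complex $F|_Y$ is quasi-isomorphic to $M$. Filter $\mathcal Hom(F,\kappa N)$ by powers of $\mathcal V$. The filtration is finite in each degree, with quotients $\mathbf R\mathcal Hom_Y(M,N)\otimes\operatorname{Sym}^m\mathcal V[-2m]$. Thus both sides of (3.2) vanish for $i<0$.

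Now induct on $i$, using an exact sequence $0\to M'\to P|_X\to M\to0$. The five lemma gives injectivity in degree $i$ for every $M$, hence for $M'$, and then gives surjectivity. ∎

Let $\mathcal W_I\subset\mathrm D(Q,w)$ be the triangulated subcategory generated by factorizations of type $I$. For $N\in\mathrm D^b(S)$, placed in weight $j$, define
$$K_j^+N=N\otimes R/(\mathcal E),\qquad K_j^-N=N\otimes R/(\mathcal U).$$
The Koszul resolutions show that these have types $[j,j+n]$ and $[j-d,j]$. We also write $K_j^\pm$ for the essential images of these functors.

**Proposition 3.2.** *The functors $K_j^\pm$ are fully faithful. Moreover:*

1. *If $b-a\ge n$, then $\mathcal W_{[a,b]}=\langle K_a^+,\mathcal W_{[a+1,b]}\rangle$. If $I$ has $n$ elements, restriction $\mathcal W_I\to\mathrm D(Q_+,w)$ is an equivalence.*
2. *If $b-a\ge d$, then $\mathcal W_{[a,b]}=\langle K_b^-,\mathcal W_{[a,b-1]}\rangle$. If $I$ has $d$ elements, restriction $\mathcal W_I\to\mathrm D(Q_-,w)$ is an equivalence.*

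*Proof.* We treat the sign $+$. The argument uses only that $\mathcal E$ has positive weights with sum $n$ and that $\mathcal U$ has negative weights. Reversing weights and exchanging $\mathcal E$ with $\mathcal U$ gives the other case.

Let $F$ be locally free of type $[a,b]$ with $b-a\ge n$, and put $F|_S=F\otimes_R\mathcal O_S$. The module $K_a^+N$ vanishes in weights above $a$ and equals $N$ in weight $a$. Hence there is an equality of complexes
$$\mathcal Hom_R(F,K_a^+N)_0=\mathcal Hom_S((F|_S)_a,N). \tag{3.3}$$
By (2.1), there are no morphisms from $\mathcal W_{[a+1,b]}$ to $K_a^+$. If $F$ resolves $K_a^+M$, then $(F|_S)_a\simeq M$, because the higher Tor sheaves have weights above $a$. So (3.3) also shows that $K_a^+$ is fully faithful.

Taking the identity of $(F|_S)_a$ in (3.3) gives an exact sequence of factorizations
$$0\to F'\to F\to K_a^+\big((F|_S)_a\big)\to0. \tag{3.4}$$
By the Tor sequence, $F'$ has type $[a+1,b]$. This proves the decomposition.

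Let $\pi:Q_+\to S$ be the projection. Up to shift, the cone of $R\to\mathbf R\pi_*\mathcal O_{Q_+}$ is the local cohomology module $\det\mathcal E^*\otimes\operatorname{Sym}\mathcal E^*\otimes\operatorname{Sym}\mathcal U$, whose weights are at most $-n$. If $F,G$ are locally free of type $I$ and $|I|=n$, then $\mathcal Hom_R(F,G)$ is generated in weights less than $n$. The cone thus contributes nothing in weight zero, and (2.1) shows that restriction is fully faithful on $\mathcal W_I$.

Finally, every object of $\mathrm D(Q_+,w)$ comes from a locally free $F$ of some type $[a,b]\supset I$. If $[a,b]\neq I$, then $b-a\ge n$. The last term of (3.4) vanishes on $Q_+$. Resolving $F'$ therefore gives a finite resolution of $F|_{Q_+}$ by restrictions of locally free factorizations of type $[a+1,b]$. Applying this to the dual $F^\vee$, a factorization of $-w$, and dualizing back gives a coresolution of type $[a,b-1]$. We can thus shorten the interval at either end until it equals $I$. ∎

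**Theorem 3.3.** *Put $\ell=n-d$.*

1. *If $\ell>0$, there is a semi-orthogonal decomposition*
$$\mathrm D^b(X)=\langle q^*\mathrm D^b(S),\dots,q^*\mathrm D^b(S)(\ell-1),\ \mathrm D(Q_-,w)\rangle .$$
2. *If $\ell=0$, then $\mathrm D^b(X)\cong\mathrm D(Q_-,w)$.*
3. *If $\ell<0$, there is a semi-orthogonal decomposition*
$$\mathrm D(Q_-,w)=\langle\Upsilon_0\mathrm D^b(S),\dots,\Upsilon_{-\ell-1}\mathrm D^b(S),\ \mathrm D^b(X)\rangle,$$
*where $\Upsilon_jN=(K_j^+N)|_{Q_-}$.*

*Each displayed category is embedded fully faithfully.*

*Proof.* If $\ell\ge0$, Proposition 3.2 gives
$$\mathcal W_{[1-\ell,d]}=\langle K_d^-,\dots,K^-_{d-\ell+1},\ \mathcal W_{[1-\ell,d-\ell]}\rangle .$$
The left side is $\mathrm D(Q_+,w)\cong\mathrm D^b(X)$, and the last term is $\mathrm D(Q_-,w)$. By (3.1), for a bounded complex $N$ of vector bundles on $S$,
$$(K^-_{d-j}N)|_{Q_+}=N\otimes\mathcal O_Y(j-d)\cong\kappa\big(q^*(N\otimes\det\mathcal U)(j)\big)[-c]. \tag{3.5}$$
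This identifies the other terms. If $\ell<0$, use instead
$$\mathcal W_{[0,d-1]}=\langle K_0^+,\dots,K^+_{-\ell-1},\ \mathcal W_{[-\ell,d-1]}\rangle .\qquad∎$$

**Remark 3.4.** All the components are admissible. Their images do not depend on the position of the longer window containing them. By moving that window, Proposition 3.2 shows that each $K_j^\pm$ which occurs is left admissible and that the shorter window is right admissible. The duality $F\mapsto F^\vee$ exchanges left and right. It preserves the family of windows and, by self-duality of Koszul complexes, each family $K^\pm_j$.

For $c=1$ we have $[Q_-/\mathbb G_m^2]\cong[\mathrm V_S(\mathcal E)/\mathbb G_m]$, and Theorem 3.3 is the statement for hypersurface fibrations.

## 4. The Koszul generator and its endomorphisms

From now on $c=1$ and $\mathcal L=\mathcal L_1$. Put
$$\Bbbk=\bigoplus_{j\in\mathbb Z}\mathcal L^j,\qquad\mathcal R=\Bbbk\otimes\operatorname{Sym}\mathcal E,\qquad\Omega=\mathcal R\otimes\Lambda\mathcal E .$$
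Then $Q_-=\operatorname{Spec}_S\mathcal R$, and $\Omega$ is the algebra of differential forms of $\mathcal R$ over $\Bbbk$, with de Rham differential $\mathrm d$. For a local basis $x_j$ of $\mathcal E$, give $\mathrm dx_j$ bidegree $(-1,1)$, and let $\eta=\sum x_j\,\partial/\partial x_j$. By Euler's formula,
$$\mathcal F=\big(\Omega,\ \delta=\iota_\eta+\tfrac1d\,\mathrm dw\wedge\big)$$
is a factorization. As in (3.1), Lemma 2.3 shows that $\mathcal F\to\Bbbk=(K_0^+\mathcal O_S)|_{Q_-}$ is an isomorphism.

Let $\mathcal B=\mathcal End_{\mathcal R}(\mathcal F)$, with differential $D=[\delta,-]$. This is the sheaf $\mathcal B_w$ of [BDFIK], whose internal degree is minus our weight. Let $\mathrm D(\mathcal B)$ be the derived category of weight-graded right dg-modules. Its thick subcategory $\mathrm D_{\rm pe}(\mathcal B)$ is generated by the modules $N\otimes\mathcal B$, where $N$ is a *graded line bundle*, that is, a line bundle on $S$ placed in some weight.

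**Proposition 4.1.** *If $X$ is smooth, the objects $N\otimes\mathcal F$, for graded line bundles $N$, generate $\mathrm D(Q_-,w)$ as a thick subcategory.*

*Proof.* Let $\mathcal T\subset\mathrm D(Q,w)$ be the thick subcategory generated by all $K_j^\pm$. Fix $b$ and put $\mathcal W=\mathcal W_{[b-n+1,b]}\cong\mathrm D^b(X)$. By Proposition 3.2(1), a factorization of any type $[a,b]$ receives a map from an object of $\mathcal W$ with cone built from the $K_j^+$. This map is an isomorphism on $Q_+$.

Apply this to the objects of $K_j^-$ for $j\le b$. By (3.5), the thick subcategory $\mathcal W\cap\mathcal T$ of $\mathrm D^b(X)$ contains $q^*\mathrm D^b(S)(i)$ for all $i\geq d-b$. The Koszul complex on $\mathbb P(\mathcal E)$ then gives all $i$. Every coherent sheaf on $X$ has a left resolution by twists of vector bundles from $S$. Since $X$ is smooth, the sheaf is a summand, in $\mathrm D^b(X)$, of a sufficiently long finite part of that resolution. Thus $\mathcal W\subset\mathcal T$.

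It follows that $\mathcal T$ contains all factorizations of type $[a,b]$. As $a$ and $b$ are arbitrary, $\mathcal T=\mathrm D(Q,w)$. Restriction to $Q_-$ is essentially surjective, kills the $K_j^-$, and sends $K_j^+N$ to $N\otimes\mathcal F$. Finally, line bundles generate $\mathrm D^b(S)$ because $S$ is smooth. ∎

**Theorem 4.2.** *If $X$ is smooth, then $H=\mathcal Hom_{\mathcal R}(\mathcal F,-)$ is an equivalence $\mathrm D(Q_-,w)\to\mathrm D_{\rm pe}(\mathcal B)$.*

*Proof.* We have $H(N\otimes\mathcal F)=N\otimes\mathcal B$. By (2.1) and the adjunction for free modules,
$$\operatorname{Hom}(N\otimes\mathcal F,M)=\mathbb H^0\big(S,(N^*\otimes HM)_0\big)=\operatorname{Hom}_{\mathrm D(\mathcal B)}(N\otimes\mathcal B,HM).$$
Yoneda's lemma and Proposition 4.1 show that $H$ is fully faithful and that the thick closure of its image is $\mathrm D_{\rm pe}(\mathcal B)$. It remains to see that the image is closed under summands.

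If $d\le n$, the source is an orthogonal in $\mathrm D^b(X)$, so it is idempotent complete. If $d>n$, it has a decomposition into idempotent complete pieces, and we apply the following observation repeatedly.

Let $\langle\mathcal T_1,\mathcal T_2\rangle\subset\mathrm D(\mathcal B)$ have thick components and contain $M\oplus M'$. The projector onto $M$ induces an idempotent on the $\mathcal T_1$-component. Splitting it writes the map to that component as a direct sum of two maps. Their targets lie in $\mathcal T_1$ and their cones in $\mathcal T_2$, so $M\in\langle\mathcal T_1,\mathcal T_2\rangle$. ∎

## 5. The minimal $A_\infty$-model

We use the signs of the bar construction, so that a dg-algebra has $\mu^1=D$ and $\mu^2(a,b)=(-1)^{|a|}ab$. For a local section $v$ of $\mathcal E^*$, let $\partial_v$ be the corresponding derivation of $\mathcal R$. The following theorem needs no hypothesis on $X$.

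**Theorem 5.1.** *Let $d\ge2$ and $\mathcal A=\Bbbk\otimes\Lambda\mathcal E^*$, with $\mathcal E^*$ in bidegree $(1,-1)$. There are a minimal $A_\infty$-structure on $\mathcal A$ and an $A_\infty$-quasi-isomorphism $f:\mathcal A\to\mathcal B$. Both are $\Bbbk$-linear, weight-preserving and strictly unital, and the following hold.*

1. *If $d=2$, then $\mu^k=0$ for $k>2$, and $\mathcal A$ is a sheaf of Clifford algebras with*
$$\mu^2(v,v')+\mu^2(v',v)=\partial_v\partial_{v'}w.$$
2. *If $d>2$, then the product on $\mathcal A$ is the exterior product, $\mu^k=0$ for $2<k<d$, and*
$$\mu^d(v_1,\dots,v_d)=\frac1{d!}\,\partial_{v_1}\cdots\partial_{v_d}w .$$

In conventions where $\mu^2$ is the product itself, the displayed formulas acquire a sign depending only on $d$. If it is negative, rescaling $\mathcal E^*$ by a $d$-th root of $-1$ removes it.

Embed $\Omega$ in $\mathcal B$ by left multiplication. Then $D\omega=\iota_\eta\omega$ for a form $\omega$, and $D\iota_v=\frac1d\partial_vw$. Define
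$$e_v=\iota_v-\frac1{d(d-1)}\,\mathrm d(\partial_vw).$$
Euler's formula gives $\iota_\eta\mathrm d(\partial_vw)=(d-1)\partial_vw$. Therefore, with graded commutators and $g\in\mathcal R$,
$$De_v=0,\qquad[e_v,\mathrm dg]=\partial_vg,\qquad[e_v,e_{v'}]=-\frac2{d(d-1)}\,\partial_v\partial_{v'}w. \tag{5.1}$$
Define a $\Bbbk$-linear map $i:\mathcal A\to\mathcal B$ by
$$i(v_1\wedge\dots\wedge v_r)=\frac1{r!}\sum_\sigma\operatorname{sgn}(\sigma)\,e_{v_{\sigma(1)}}\cdots e_{v_{\sigma(r)}} .$$

**Lemma 5.2.** *The map $\omega\otimes a\mapsto\omega\, i(a)$ is an isomorphism of complexes*
$$(\Omega\otimes_\Bbbk\mathcal A,\ \iota_\eta\otimes1)\to(\mathcal B,D).$$

*Proof.* It is a chain map because $De_v=0$. Locally, $\mathcal B$ is the endomorphism algebra of an exterior algebra. It is therefore a free left $\Omega$-module on the ordered products of distinct $\iota_{v_j}$, for a basis $v_j$ of $\mathcal E^*$. The corresponding values of $i$ differ from these products by terms with fewer factors $\iota_{v_j}$, so they also form a basis. ∎

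Use this identification to define $p:\mathcal B\to\mathcal A$ by setting all $x_j$ and $\mathrm dx_j$ to zero. If $\omega$ is homogeneous of total order $m$ in the $x_j$ and $\mathrm dx_j$, put
$$h(\omega\otimes a)=\tfrac1m\,\mathrm d\omega\otimes a\quad(m>0),\qquad h(\omega\otimes a)=0\quad(m=0).$$
These maps are independent of coordinates. Cartan's formula $(\iota_\eta\mathrm d+\mathrm d\iota_\eta)\omega=m\omega$ and $\mathrm d^2=0$ give
$$pi=1,\qquad1-ip=Dh+hD,\qquad h^2=0,\quad hi=0,\quad ph=0. \tag{5.2}$$

The homotopy transfer theorem [Mer99, KS01, Mar06] says the following. Let $\mathcal B$ be a dg-algebra, $\mathcal A$ a complex with zero differential, and $i,p$ chain maps satisfying (5.2). Set $f^1=i$ and, for $k\ge2$,
$$\lambda^k=\sum_{0<j<k}\mu^2_{\mathcal B}\circ(f^j\otimes f^{k-j}),\qquad f^k=-h\lambda^k,\qquad\mu^k=p\lambda^k. \tag{5.3}$$
Then $\mu$ is a minimal $A_\infty$-structure and $f$ is a quasi-isomorphism. The identities are formal, so they hold for sheaves of $\Bbbk$-modules.

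*Proof of Theorem 5.1.* Define $\mu$ and $f$ by (5.3). Since $hi=0$, the map $f^2$ vanishes when an argument is $1$. Inductively, for $k\geq3$, a value of $\lambda^k$ with an argument $1$ lies in the image of $h$, and so is killed by $h$ and $p$. This proves strict unitality.

Let $d=2$. The last commutator in (5.1) lies in $\Bbbk$, so $i(\mathcal A)$ is a subalgebra, namely the Clifford algebra on the $e_v$. Hence $f^k=0$ for $k\ge2$, and (1) follows from (5.1).

Let $d>2$. The $e_v$ now anticommute modulo the central elements $x_j$, whose multiples are killed by $p$. So the product is the exterior product.

On $\mathcal L^j\otimes\Lambda\mathcal E^*$, degree plus weight equals $(2-d)j$. The operation $\mu^k$ changes this sum by $2-k$. It therefore vanishes unless $d-2$ divides $k-2$, and in particular for $2<k<d$.

To compute $\mu^d$, let $J^r=\Omega^{\ge r}\mathcal B$, where $\Omega^{\geq r}$ is spanned by the $t$-forms with $t\geq r$. These are right ideals, and
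$$h\mathcal B\subset J^1,\qquad hJ^1\subset J^2,\qquad e_vJ^2\subset J^1,\qquad pJ^1=0 .$$
In particular $f^j$ takes values in $J^1$ for $j\ge2$. Modulo $J^1$, only the term $j=1$ of (5.3) survives.

Put $g_k=\frac{(d-k)!}{d!}\partial_{v_1}\cdots\partial_{v_k}w$, a polynomial of degree $d-k$ in the $x_j$. By (5.1),
$$\lambda^2(v_1,v_2)=-e_{v_1}e_{v_2}=g_2-i(v_1\wedge v_2).$$
We claim that $\lambda^k(v_1,\dots,v_k)\equiv g_k \pmod{J^1}$ for $3\le k\le d$. For $2\le k<d$, the formula for $\lambda^2$ or the inductive hypothesis gives
$$f^k(v_1,\dots,v_k)\equiv-\frac{\mathrm dg_k}{d-k}\pmod{J^2}.$$
Consequently
$$\lambda^{k+1}(v_0,\dots,v_k)\equiv-e_{v_0}f^k(v_1,\dots,v_k)\equiv\frac{\partial_{v_0}g_k}{d-k}\pmod{J^1},$$
which is the claim for $k+1$. Taking $k=d$ in the claim and applying $p$ proves (2). ∎

For $d=1$ no transfer is needed. The $\iota_v$ generate a dg-subalgebra $\mathcal A$ over $\Bbbk$, and $\mathcal B=\Omega\otimes_\Bbbk\mathcal A$ as complexes, so the inclusion is a quasi-isomorphism.

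### 5.1. Modules over the minimal model

Consider sheaves of strictly unital, weight-graded right $A_\infty$-modules over $\mathcal A$, with $\mathcal O_S$-multilinear operations and strictly unital $A_\infty$-morphisms. Let $\mathrm D_\infty(\mathcal A)$ be the localization at quasi-isomorphisms. Let $\mathrm D_{\rm pe}(\mathcal A)$ be the thick subcategory generated by the $N\otimes\mathcal A$, for graded line bundles $N$. The standard bar construction (compare [LH03]) applies to these sheaves.

**Proposition 5.3.** *Restriction along $f$ is an equivalence $f^*:\mathrm D(\mathcal B)\to\mathrm D_\infty(\mathcal A)$, and it identifies the perfect subcategories.*

*Proof.* Put $\bar{\mathcal A}=\mathcal A/\mathcal O_S$ and form the normalized bar complex over $\mathcal O_S$,
$$f_!M=M\otimes^\infty_{\mathcal A}\mathcal B=\bigoplus_{r\ge0}M\otimes\bar{\mathcal A}[1]^{\otimes r}\otimes\mathcal B .$$
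Written in components, a dg-module map $f_!M\to M'$ is exactly an $A_\infty$-morphism $M\to f^*M'$. So $f_!$ is left adjoint to $f^*$ before localization. The linear part of the unit factors as
$$M\to M\otimes^\infty_{\mathcal A}\mathcal A\to M\otimes^\infty_{\mathcal A}\mathcal B .$$

For the first map, write the final factor as $\mathcal O_S\oplus\bar{\mathcal A}$ and filter by the total number of factors $\bar{\mathcal A}$. The zeroth piece is $M$, and every other graded piece is the cone of an isomorphism. For the second map, filter by $r$. On graded pieces it is $1\otimes i$, a homotopy equivalence by (5.2). Thus the unit is a quasi-isomorphism.

Since $f^*$ preserves and reflects quasi-isomorphisms, it follows that $f_!$ preserves them. By the triangle identity, the counit is also a quasi-isomorphism. The two functors therefore descend to inverse equivalences. Finally, $f$ gives quasi-isomorphisms $N\otimes\mathcal A\to f^*(N\otimes\mathcal B)$. ∎

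**Corollary 5.4.** *If $X$ is smooth and $d\geq 2$, there is an $S$-linear equivalence $\mathrm D(Q_-,w)\cong\mathrm D_{\rm pe}(\mathcal A)$. In particular, for $d\le n$,*
$$\mathrm D^b(X)=\langle q^*\mathrm D^b(S),\dots,q^*\mathrm D^b(S)(n-d-1),\ \mathrm D_{\rm pe}(\mathcal A)\rangle .$$

*Proof.* Combine Theorems 3.3 and 4.2 with Proposition 5.3. Both $H$ and $f^*$ commute with tensoring by bounded complexes of vector bundles on $S$. ∎

## 6. Application to Veronese embeddings

Let $\mathcal P$ be a vector bundle on $S$, and let $2\le d\le\operatorname{rank}\mathcal P$. Write $\check{\mathbb P}=\mathbb P_S(\operatorname{Sym}^d\mathcal P^*)$, and let $w$ be the universal form of degree $d$. Theorem 5.1, over the base $\check{\mathbb P}$, gives an $A_\infty$-structure on
$$\mathcal A=\bigoplus_{j\in\mathbb Z}\mathcal O_{\check{\mathbb P}}(j)\otimes\Lambda\mathcal P^* .$$

**Corollary 6.1.** *Let $S'$ be $\check{\mathbb P}$, or a projective subbundle whose base locus in $\mathbb P(\mathcal P)$ is smooth of the expected codimension. There is an $S'$-linear equivalence*
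$$\mathrm D\big(\operatorname{coh}[\mathrm V_S(\mathcal P)\times_SS'/\mathbb G_m],w\big)\cong\mathrm D_{\rm pe}(\mathcal A|_{S'}).$$

*Proof.* Locally on $S$, the family of hypersurfaces over $S'$ has equation $\sum t_i\sigma_i=0$, where the $\sigma_i$ cut out the base locus. Away from the base locus, some derivative in the $t_i$ is nonzero. Along it, the differentials of the $\sigma_i$ are independent. So the total space is smooth and Corollary 5.4 applies. The formulas defining $\mathcal A$ commute with base change. ∎

By [BDFIK13, Theorem 4.1], the Landau–Ginzburg model on the left, for $S'=\check{\mathbb P}$, is a weak homological projective dual of the $d$-th Veronese embedding of $\mathbb P(\mathcal P)$. Here the Lefschetz decomposition groups the twists of $\mathrm D^b(S)$ into blocks of $d$. Substituting Corollary 6.1 into that theorem, as is done in [BDFIK, §6], shows that $(\check{\mathbb P},\mathcal A)$ is such a dual and gives the corresponding decompositions for smooth complete linear sections. No conjecture is needed.
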